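\documentclass[aps,prd,onecolumn,11pt]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\begin{document}

\title{Exact drift of the vacuum energy distribution in quantum cosmology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We ask when the expansion of a quantum universe makes small values of the cosmological constant $\Lambda$ more probable. In the gauge where $\Lambda$ is an eigenvalue of the Wheeler-DeWitt equation, we answer this for outgoing waves without the quasiclassical approximation. If the potential has no barrier, the odds of any smaller positive value of $\Lambda$ against any bigger one grow strictly with the scale factor $a$. This holds for all $a$ when the matter has pressure $-\varepsilon<p\le0$. For any mixture with $-\varepsilon<p<\varepsilon$ it holds once $a^3H$ exceeds an explicit constant, $136$ in Planck units for radiation. Some threshold is necessary for radiation, and none is sufficient for stiff matter. Beyond the top of a curvature barrier the odds always move the other way. The argument also proves that the $s$-wave shift factor of the attractive Coulomb field decreases with energy.
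\end{abstract}

\maketitle

{\bf Introduction -} The present acceleration of the Universe is compatible with a cosmological constant of order $10^{-122}$ in Planck units. Inflation calls for a far bigger vacuum density, and so do the estimates of quantum field theory \cite{weinberg}. Dymnikova and Fil'chenkov \cite{DF} proposed to reconcile these scales in quantum cosmology. They chose the lapse so that $\Lambda$ becomes an eigenvalue, and argued that a measurement favors a big $\Lambda$ at early times and a small one today.

Their argument uses a potential barrier, created by curvature or by strings. It reads the probabilities from the leading quasiclassical wave function near the top of the barrier and near the turning points, where that approximation fails. It also does not compare whole distributions of $\Lambda$ at different sizes of the universe.

In this Letter we make this comparison exactly, for an arbitrary superposition of outgoing waves with $\Lambda>0$.

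The gauge of \cite{DF} is that of unimodular gravity, where $\Lambda$ is conjugate to the four-volume \cite{unruh,HT}. Unitary superpositions of $\Lambda$ were studied in \cite{GT,GM}. The flat model with dust has been solved in Coulomb functions, with a continuous spectrum for $\Lambda>0$ and a discrete one for $\Lambda<0$ \cite{SMS,MSS}. Radiation destroys this solvability. Alexander and Howard \cite{AH} stressed that a self-adjoint boundary condition at $a=0$ excludes a purely outgoing wave with real $\Lambda$, and interpreted the tunnelling wave function \cite{vilenkin} as a resonance. We know of no exact result in this literature on how the distribution of $\Lambda$ changes with $a$.

The closest exact result comes from nuclear physics. As we shall see, the direction of the change is fixed by the energy dependence of the real part of the logarithmic derivative of the outgoing wave. Up to a factor of the radius, this is the shift factor of $R$-matrix theory \cite{LT}. Brune, Hale and Paris \cite{BHP} proved that it increases with energy in a repulsive Coulomb field. Their proof rests on complete monotonicity of the squared amplitude, which holds for completely monotone repulsive potentials \cite{hartman}. They pointed out that this tool is not available for attraction, and observed the opposite sign in a plotted $s$-wave example. Ordinary matter gives an attractive potential in the Wheeler-DeWitt equation, so this is the case we need.

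We determine the sign by continuing the wave function to complex volumes. The drift towards small $\Lambda$ then becomes a theorem for flat and open universes with dust and radiation, and for much more general matter. Beyond the top of the barrier used in \cite{DF}, the drift of outgoing waves has the opposite direction.

\vskip0.1in
{\bf Approach -} In Planck units and in the gauge $Na^3=1$, the Wheeler-DeWitt equation of \cite{DF} is
\begin{equation}
\psi''+Q\psi=0,\qquad Q=\lambda+W,\qquad W=\sum_nB_na^{-n}.
\label{wdw}
\end{equation}
Here $\lambda=\Lambda/3>0$, and a prime denotes the derivative with respect to $q=a^3/3$. The sum is finite and runs over real exponents $0<n\le6$. The term $n$ describes a fluid with $p=(n/3-1)\varepsilon$, and the factor $8\pi/3$ is absorbed in $B_n$. Dust has $n=3$, radiation $n=4$ and stiff matter $n=6$. Strings and curvature enter together through $B_2=B_s-k$. The potential is $U=-W$, and $H_\lambda(a)=\sqrt{Q}$ is the classical Hubble rate.

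Let $f_\lambda$ be the outgoing solution, normalized to unit flux, and put
\begin{equation}
A_\lambda(a)=|f_\lambda|^2,\qquad \im(\bar f_\lambda f_\lambda')=1 .
\label{flux}
\end{equation}
An expanding state is $\Psi=\int b(\lambda)f_\lambda e^{-i\lambda T}d\lambda$, where $T$ is the unimodular time. By the Plancherel theorem, the total flux through any size $a$ is proportional to $\int|b|^2d\lambda$, while $\int|\Psi|^2dT=2\pi\int|b|^2A_\lambda(a)\,d\lambda$. The same formulae hold for the part of $\Psi$ in any range of $\lambda$. The distribution of $\lambda$ in a universe found with the size $a$, at an unspecified time, is therefore
\begin{equation}
dP_a(\lambda)=\frac{A_\lambda(a)\,d\mu(\lambda)}{\int A_{\lambda'}(a)\,d\mu(\lambda')},
\label{prob}
\end{equation}
with $d\mu=|b|^2d\lambda$. This is the normalized form of the rule used in \cite{DF}. We allow any finite measure $\mu$ on $(0,\infty)$ for which the denominator is finite, so the discrete superpositions considered there are included.

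For two values $0<\lambda_1<\lambda_2$, the odds of the smaller against the bigger are proportional to
\begin{equation}
R(a)=A_{\lambda_1}(a)/A_{\lambda_2}(a),
\end{equation}
and the state enters only through a constant factor. Quasiclassically $R\simeq H_{\lambda_2}/H_{\lambda_1}$, which obviously grows when $W$ decreases. The difficulty is that any reflected wave adds oscillations to $R$. We have to find out whether they can overcome this trend, and we shall see that sometimes they do.

We continue (\ref{wdw}) to $q=x+iy$ with $y\ge0$, $q\neq0$, taking $0\le\arg q\le\pi$. The logarithmic derivative $m=f'/f$ obeys
\begin{equation}
m'=-Q-m^2 .
\label{ric}
\end{equation}
We first need a quasiclassical estimate with an explicit error. Write $s=\sqrt Q$ for the principal root.

\vskip0.05in
{\it Lemma. Let $0<c\le1$ and $0<\epsilon\le c^2/4$. Suppose that on a half-line $q_0+iy$, $y\ge0$,
\begin{equation}
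Q\ne0,\qquad \re s\ge c|s|,\qquad |Q'|\le\tfrac83\,\epsilon\,|Q|\re s .
\label{hyp}
\end{equation}
Then (\ref{wdw}) has a solution, unique up to a factor, which decays exponentially along the half-line together with its derivative. It has no zeros there, and}
\begin{equation}
m=is(1+h),\qquad |h|\le\epsilon .
\label{h}
\end{equation}

{\it Proof.} Since $\partial_y=i\,d/dq$, equation (\ref{ric}) becomes
$$
\partial_yh=s\,h(2+h)-\frac{iQ'}{2Q}(1+h).
$$
On the circle $|h|=\epsilon$ this gives
$$
\partial_y|h|\ge\epsilon\re s\Bigl[2-\frac\epsilon c-\frac43(1+\epsilon)\Bigr]\ge\frac{\epsilon}{12}\re s>0 .
$$
Hence the solution with $h=0$ at $y=Y$ stays in $|h|<\epsilon$ for $0\le y\le Y$. Let $Y\to\infty$ along a sequence on which the values at $y=0$ converge. The limit is a solution with $|h|\le\epsilon$ on the whole half-line. The function $f=\exp\int m\,dq$ satisfies $\partial_y\ln|f|\le-\frac34\re s$, and $s\to\sqrt\lambda$, so $f$ and $f'$ decay exponentially. Two decaying solutions have zero Wronskian and are proportional. $\square$

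\vskip0.05in
For large $|q_0|$ the conditions (\ref{hyp}) hold with $c=1/2$ and arbitrarily small $\epsilon$, whatever the signs of $B_n$. The decaying solution is the same for all vertical half-lines. Indeed, $Q$ is bounded at large $y$, so a fixed horizontal displacement changes $|f|+|f'|$ by a bounded factor. For this solution
\begin{equation}
m\to i\sqrt\lambda\qquad\text{as }|q|\to\infty,\text{ uniformly in }y\ge0 .
\label{inf}
\end{equation}
It is therefore the outgoing wave. Its flux on the positive axis is constant and positive, and we normalize it by (\ref{flux}). On that axis $A_\lambda=1/\im m$, so that
\begin{equation}
A_\lambda\to\lambda^{-1/2},\qquad R\to\sqrt{\lambda_2/\lambda_1}\qquad(a\to\infty).
\label{lim}
\end{equation}

Next we use two identities of the Green transform type \cite{hille}, which follow directly from (\ref{wdw}):
\begin{equation}
\partial_y\re(\bar ff')=|f|^2\im W,\qquad
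\partial_x\im(\bar ff')=-|f|^2\im W .
\label{green}
\end{equation}
Since $\bar ff'=|f|^2m$, the first one integrates to
\begin{equation}
|f(q)|^2\re m(q)=-\int_0^\infty\bigl(|f|^2\im W\bigr)(q+it)\,dt .
\label{rem}
\end{equation}
If $\im W$ has a fixed strict sign above the point $q$, then $f(q)\ne0$ and $\re m(q)$ has the opposite sign.

Finally, as in \cite{LT,BHP}, we compare two values of $\lambda$. With the indices $1,2$ referring to $\lambda_1,\lambda_2$, let
\begin{equation}
M=m_1+m_2,\qquad D=\frac{m_2-m_1}{\lambda_2-\lambda_1}.
\end{equation}
Equation (\ref{ric}) gives
\begin{equation}
D'=-1-MD,
\label{D}
\end{equation}
and (\ref{inf}) shows that $M\to i(\sqrt{\lambda_1}+\sqrt{\lambda_2})$ and $D\to i/(\sqrt{\lambda_1}+\sqrt{\lambda_2})$ at infinity. On the positive axis
\begin{equation}
(\ln R)'=-2(\lambda_2-\lambda_1)\re D,\qquad
A_2^{-1}-A_1^{-1}=(\lambda_2-\lambda_1)\im D .
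\label{RD}
\end{equation}
The problem is thus to find the quadrant in which $D$ lies.

\vskip0.1in
{\bf Distribution of $\Lambda$ -} We begin with a potential which has no barrier.

\vskip0.05in
{\it Theorem 1. Let all $B_n\ge0$, let $W\not\equiv0$, and let the biggest exponent present be $n_*<6$. Put
\begin{equation}
c=\cos\frac{\pi n_*}{12},\qquad C=\frac32\,n_*\,c^{-9/2}.
\label{C}
\end{equation}
For any $0<\lambda_1<\lambda_2$ the inequalities
\begin{equation}
\frac{dR}{da}>0,\qquad 1<R<\sqrt{\lambda_2/\lambda_1}
\label{main}
\end{equation}
hold (a) for every $a>0$, if $n_*\le3$, and (b) for every $a$ with $a^3H_{\lambda_1}(a)\ge C$, for any $n_*<6$. Moreover, whenever $a^3H_\lambda\ge C$,}
\begin{equation}
\Bigl|\frac1{A_\lambda H_\lambda}-1\Bigr|\le\frac{c^2}{4}\,\frac{C}{a^3H_\lambda}.
\label{est}
\end{equation}

For a flat or open universe with dust and radiation, $c=1/2$ and $C=96\sqrt2<136$. The function $a^3H_\lambda$ increases without bound, so the condition in (b), once met, holds for the rest of the expansion. In view of (\ref{lim}) and (\ref{RD}), the inequalities (\ref{main}) follow if we show that $\re D<0<\im D$ in the stated ranges.

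\vskip0.05in
{\it Proof of (a).} Each term of $W$ is a positive multiple of $q^{-n/3}$ with $n/3\le1$. Hence $\im W<0$ for all $y>0$. By (\ref{rem}), $f$ has no zeros and $\re m>0$, both for $y>0$ and on the positive axis. By (\ref{green}), $\im(\bar ff')$ increases with $x$ along every horizontal line $y>0$. It is positive for large negative $x$ by (\ref{inf}), so it is positive on the whole line. On the positive axis it equals $1$. Thus $m_1$, $m_2$ and $M$ lie in the open first quadrant.

Fix $q_0>0$ and follow the curve of steepest descent of $|f_1f_2|$,
\begin{equation}
\frac{dq}{dt}=-\overline{M(q)},\qquad q(0)=q_0 .
\label{flow}
\end{equation}
Since $dy/dt=\im M>0$, the curve enters the upper half-plane at once. In any half-plane $y\ge y_1>0$ the function $M$ is continuous and has a limit at infinity with positive imaginary part. So $M$ is bounded there, and $\im M$ is bounded below by a positive constant. The curve therefore exists for all $t>0$ and goes to infinity. Along it, (\ref{D}) reads
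$$
\frac{dD}{dt}=\overline M+|M|^2D .
$$
The function $D$ is bounded on the curve and $\int_0^\infty|M|^2dt=\infty$. Integration gives
\begin{equation}
D(q_0)=-\int_0^\infty\overline{M}\,\exp\Bigl(-\int_0^t|M|^2dt'\Bigr)dt .
\label{rep}
\end{equation}
The weight is positive and $-\overline M$ lies in the open second quadrant. Hence $\re D(q_0)<0<\im D(q_0)$. $\square$

\vskip0.05in
{\it Proof of (b).} For $n_*>3$ the sign of $\im W$ is not fixed in the whole half-plane, so we work on the vertical half-line from $q_0=a^3/3$. There $\im W<0$ for $y>0$, and (\ref{rem}) gives $\re M>0$.

Let $r=|q|$, and let $Q(r)$ be the value of $Q$ at the positive point $r$. All terms of $Q(q)$ have arguments in $[-\pi n_*/6,0]$. Projecting them on the bisector of this angle, and estimating $Q'$ term by term, we get
$$
|Q|\ge c\,Q(r),\qquad \re s\ge c|s|,\qquad |Q'|\le\frac{n_*Q(r)}{3r}.
$$
The function $r^2Q(r)$ increases and $r\ge q_0$. Therefore
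\begin{equation}
\frac{|Q'|}{|Q|\re s}\le\frac{n_*}{c^{5/2}\,3r\sqrt{Q(r)}}\le\frac{n_*}{c^{5/2}a^3H_\lambda}
=\frac83\cdot\frac{c^2C}{4a^3H_\lambda}.
\label{check}
\end{equation}
When $a^3H_\lambda\ge C$, the Lemma applies with $\epsilon=c^2C/(4a^3H_\lambda)$. At $y=0$ it yields (\ref{est}). If $a^3H_{\lambda_1}\ge C$, it applies to both $\lambda_1$ and $\lambda_2$ with $\epsilon=c^2/4$.

Put $\sigma=s_1+s_2$ and $u=-i\sigma D$, so that $u\to1$ as $y\to\infty$. Equations (\ref{h}) and (\ref{D}) give
$$
\partial_yu=\sigma(u-1)+Eu,\qquad E=s_1h_1+s_2h_2+\frac{iW'}{2s_1s_2}.
$$
The first two terms of $E$ together have modulus at most $(c/4)\re\sigma$. By (\ref{hyp}), the last one has modulus at most
$$
\frac{c^2}{3}\sqrt{\re s_1\re s_2}\le\frac{c^2}{6}\re\sigma .
$$
Hence $|E|\le\frac5{12}c\re\sigma$. On the circle $|u-1|=c$ we find
$$
\partial_y|u-1|\ge c\re\sigma\Bigl[1-\frac5{12}(1+c)\Bigr]>0 .
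$$
Coming down from $y=\infty$, the function $u$ thus stays in the disc $|u-1|<c$, where $|\arg u|<\arcsin c$. Since $|\arg\sigma|\le\arccos c$, we obtain
$$
\im D=\re(u/\sigma)>0
$$
on the whole half-line. Equation (\ref{D}) also gives
$$
\partial_y\re D=\im M\,\re D+\re M\,\im D .
$$
As $D$ is bounded and $\im M$ has a positive limit,
\begin{equation}
\re D(q_0)=-\int_0^\infty\re M\,\im D\,\exp\Bigl(-\int_0^y\im M\,dy'\Bigr)dy<0 .
\end{equation}
This completes the proof. $\square$

\vskip0.05in
Theorem 1 controls the whole distribution (\ref{prob}). Take $a<a'$, with $a^3\sqrt{W(a)}\ge C$ if $n_*>3$. By (\ref{main}), $A_\lambda(a')/A_\lambda(a)$ is a strictly decreasing function of $\lambda$. Up to a constant, it is the density of $P_{a'}$ with respect to $P_a$. A decreasing density moves weight downwards \cite{karlin}, so for every state and every $\lambda_0$
\begin{equation}
P_{a'}(\lambda>\lambda_0)\le P_a(\lambda>\lambda_0).
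\label{order}
\end{equation}
The mean of $\Lambda$, its median and all its quantiles are thus nonincreasing functions of $a$.

Since $\re m>0$, the function $A_\lambda$ increases with $a$ towards $\lambda^{-1/2}$. By monotone convergence, $P_a$ tends to the normalized measure $\lambda^{-1/2}d\mu$ if this measure is finite. Otherwise all the probability concentrates at $\lambda=0$.

The effect is large when the values of $\Lambda$ are widely separated. For dust and radiation, (\ref{est}) shows that in the range (b) the gain in the odds is
\begin{equation}
\frac{R(a')}{R(a)}=\theta\,\frac{H_{\lambda_2}(a')H_{\lambda_1}(a)}{H_{\lambda_1}(a')H_{\lambda_2}(a)},
\qquad \Bigl(\frac{15}{17}\Bigr)^2\le\theta\le\Bigl(\frac{17}{15}\Bigr)^2 .
\end{equation}
Take an inflationary value $\sqrt{\lambda_2}=10^{-6}$, an early size with $W(a)\gg\lambda_2$, and the present size, with $H_{\lambda_1}(a')\simeq10^{-61}$. The odds of the small value then grow by a factor of order $10^{55}$.

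We now turn to the potential with a barrier.

\vskip0.05in
{\it Theorem 2. Let $B_2=-\kappa<0$, and let all other terms have $2<n\le6$ and $B_n\ge0$. Let $a_m$ be the position of the maximum of $U$, with $a_m=0$ if there are no other terms. For any $0<\lambda_1<\lambda_2$, above or below the top of the barrier, and any positive $a\ge a_m$,}
\begin{equation}
\frac{dR}{da}<0,\qquad R>\sqrt{\lambda_2/\lambda_1}.
\label{rev}
\end{equation}

{\it Proof.} Fix $q_0>0$ with $q_0\ge a_m^3/3$, and consider the quarter-plane $x\ge q_0$, $y\ge0$. For $y>0$ write $(3q)^{1/3}=\rho e^{i\phi}$, so that $\rho>a_m$ and $0<\phi<\pi/6$. The function $\sin t/t$ decreases on $(0,\pi)$, which gives $\sin n\phi\le\frac n2\sin2\phi$. Hence
$$
\im W\ge\frac{\sin2\phi}{2\rho^2}\Bigl(2\kappa-\sum_{n>2}nB_n\rho^{2-n}\Bigr)>0 .
$$
The last inequality holds because the bracket equals $-a^3\,dU/da$ at $a=\rho$, and $U$ decreases beyond its maximum.

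By (\ref{rem}), $f\ne0$ and $\re m<0$ in the quarter-plane. By (\ref{green}), $\im(\bar ff')$ is nonincreasing in $x$. It is positive at large $x$, hence everywhere in the quarter-plane. So $M$ lies in the open second quadrant. The curve (\ref{flow}) now moves up and to the right, stays in the quarter-plane, and goes to infinity as before. Formula (\ref{rep}) gives $\re D(q_0)>0$ and $\im D(q_0)>0$. Then (\ref{rev}) follows from (\ref{RD}) and (\ref{lim}). $\square$

\vskip0.05in
Beyond the top of the barrier the inequality (\ref{order}) is therefore reversed. The proof also shows that $A_\lambda(a)$ decreases there both in $a$ and in $\lambda$. The exact outgoing wave has no peak at the outer turning point, where its quasiclassical form diverges. For the model of \cite{DF}, with dust or radiation present, the two theorems give a complete criterion at large $a$: {\it the distribution drifts towards small $\Lambda$ if and only if $k-B_s\le0$.}

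\vskip0.1in
{\bf Limits of validity -} The restrictions in Theorem 1 cannot simply be dropped.

\vskip0.05in
{\it Theorem 3. (a) For pure radiation there exist $a>0$ and $0<\lambda_1<\lambda_2$ with $dR/da<0$. (b) For stiff matter, $R$ can fail to be monotone even if $a^3H_{\lambda_1}$ exceeds any prescribed constant for all $a$.}

\vskip0.05in
{\it Proof of (a).} By rescaling $q$ and $\lambda$ we may take $W=q^{-4/3}$. Suppose that $\re D\le0$ for all $q>0$ and all $\lambda_1<\lambda_2$. We shall show that a certain function is then a Stieltjes transform of a positive density, and that this contradicts its expansion at infinity.

For $|\arg z|<\pi$ consider the problem
\begin{equation}
-\frac{d^2v}{dr^2}+(1+zr^{-4/3})v=0,\qquad v_z-e^{-r}\in H^1_0(0,\infty).
\label{aux}
\end{equation}
By Hardy's inequality, the associated form is bounded on $H_0^1$, and $r^{-4/3}e^{-r}$ belongs to the dual space. After multiplication by $e^{-i(\arg z)/2}$ the form is coercive, with the constant $\cos(\frac12\arg z)$. By the Lax-Milgram theorem the solution $v_z$ exists and is unique. It is holomorphic in $z$, and $\|v_z-e^{-r}\|_{H^1}\le{\rm const}\,|z|$ for $|\arg z|\le2\pi/3$. Define
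$$
F(\tau)=\int_0^\infty v_z(r)^2\,dr,\qquad z=\tau^{2/3}.
$$
This function is holomorphic for $|\arg\tau|<\pi$, continuous up to both sides of the cut, and real for $\tau>0$. It satisfies $|F|\le{\rm const}\,(1+|\tau|)^{4/3}$.

In the variable $t=q^{1/3}$, equation (\ref{wdw}) reads
$$
\psi_{tt}-\frac2t\psi_t+9(1+\lambda t^4)\psi=0 .
$$
It has an even entire solution $1+O(t^2)$ and an odd one $t^3+O(t^5)$. So $f_\lambda$ is continuous at $q=0$, and $f_\lambda'=O(|q|^{-1/3})$. The function $f_\lambda(ir/\sqrt\lambda)$ thus belongs to $H^1$. It solves the differential equation in (\ref{aux}) with $z=\lambda^{-1/3}e^{-2\pi i/3}$. By uniqueness, $f_\lambda(0)\ne0$ and $f_\lambda(ir/\sqrt\lambda)=f_\lambda(0)v_z(r)$.

Equation (\ref{D}) is equivalent to $(f_1f_2D)'=-f_1f_2$. We integrate it along the imaginary axis, and let first $q\to0$ and then $\lambda_2\to\lambda_1=\lambda$. The result is
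$$
D\to i\lambda^{-1/2}F(\lambda^{-1/2}e^{-i\pi}).
$$
Our assumption therefore implies that $\omega(t)=\pi^{-1}\im F(te^{-i\pi})\ge0$ for all $t>0$. The growth bound on $F$ allows us to apply Cauchy's formula to its second derivative in the cut plane:
\begin{equation}
\frac{d^2F}{d\tau^2}=2\int_0^\infty\frac{\omega(t)\,dt}{(t+\tau)^3}.
\label{cauchy}
\end{equation}

Now let $\tau>0$ and $\eta=\tau^{-2}$. The function $g_\eta(x)=v_z(x/\tau)$ solves $g_{xx}=(\eta+x^{-4/3})g$ with $g(0)=1$, and $\tau F(\tau)=\|g_\eta\|^2$ in $L^2(0,\infty)$. For $\eta=0$ the decaying solution is $g_0=(1+3x^{1/3})e^{-3x^{1/3}}$. The difference $\chi=g_0-g_\eta$ belongs to $H_0^1$ and obeys $-\chi_{xx}+(\eta+x^{-4/3})\chi=\eta g_0$. Multiplying by $\chi$ and integrating, we get
$$
\eta\|\chi\|^2+\|x^{-2/3}\chi\|^2\le\eta\langle g_0,\chi\rangle\le\eta\,\|x^{2/3}g_0\|\,\|x^{-2/3}\chi\| .
$$
It follows that $\|\chi\|^2\le\langle g_0,\chi\rangle\le\eta\|x^{2/3}g_0\|^2$, and hence
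\begin{equation}
\tau F(\tau)=\|g_0\|^2+O(\tau^{-2})\qquad(\tau\to+\infty).
\label{exp}
\end{equation}

By (\ref{cauchy}) and (\ref{exp}), $F$ is convex on the positive axis and tends to zero, so its derivative also tends to zero. Integrating (\ref{cauchy}) twice from infinity gives $F=\int_0^\infty\omega(t)(t+\tau)^{-1}dt$. Monotone convergence yields first $\int\omega\,dt=\|g_0\|^2>0$, and then
$$
\tau\bigl(\|g_0\|^2-\tau F\bigr)=\int_0^\infty\frac{t\tau}{t+\tau}\,\omega(t)\,dt\to\int_0^\infty t\,\omega(t)\,dt>0 .
$$
By (\ref{exp}) the left side tends to zero. This contradiction proves (a). $\square$

\vskip0.05in
{\it Proof of (b).} Take $W=(\nu^2+\frac14)q^{-2}$ with $\nu>0$. Then $a^3H_\lambda>3\nu$ for all $a$ and $\lambda$, and $\nu$ can be arbitrarily large. The outgoing wave is a Hankel function,
$$
f_\lambda=\sqrt{\pi q/2}\;e^{-\pi\nu/2}H^{(1)}_{i\nu}(\sqrt\lambda\,q).
$$
We use $H^{(1)}_{i\nu}=(e^{\pi\nu}J_{i\nu}-J_{-i\nu})/\sinh\pi\nu$ and $|\Gamma(1+i\nu)|^2=\pi\nu/\sinh\pi\nu$. As $q\to0$ they give
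$$
A_\lambda=\frac{q}{\nu\sinh\pi\nu}\Bigl[\cosh\pi\nu-\cos\bigl(\nu\ln(\lambda q^2)+\delta\bigr)+o(1)\Bigr],
$$
where $\delta$ depends only on $\nu$. So $R$ approaches a periodic function of $\ln q$. If this function is constant, averaging over a period shows that the constant is $1$, and then $\nu\ln(\lambda_2/\lambda_1)$ must be a multiple of $2\pi$. For all other pairs $R$ oscillates and is not monotone. $\square$

\vskip0.05in
The late-time drift of Theorem 1 survives a change of ordering or of gauge. Replace the kinetic term by $q^{-\gamma}(q^\gamma\psi')'$. The gauges $N=a^{j-3}$, $0\le j<6$, considered in \cite{DF} are of this form. Their variable $\tilde q$ satisfies $d\tilde q=a^{-j/2}dq$ and their potential is $-a^jQ$, which gives $\gamma=j/6$. The substitution $\psi=q^{-\gamma/2}f$ leaves $R$ unchanged and replaces $W$ by $W-\beta q^{-2}$, with $\beta=\gamma(\gamma-2)/4$.

The proof of $dR/da>0$ in Theorem 1(b) used only two properties of the vertical half-line: the conditions (\ref{hyp}), and $\im W<0$. Since $r^2W(r)\to\infty$, the new term is $o(1)$ relative to $Q$ as $q_0\to\infty$, uniformly in $\lambda$ and $y$. Its derivative is likewise $o(Q(r)/r)$. By (\ref{check}), the conditions (\ref{hyp}) then hold for large $q_0$ with $c/2$ in place of $c$. The imaginary part of the new term is $o(1)$ relative to $\im W$, because $\sin2\varphi\le(6/n)\sin(n\varphi/3)$ for $\varphi=\arg q\in(0,\pi/2)$. Thus for each $\gamma$ we have $dR/da>0$ beyond a size which does not depend on $\lambda_1$ and $\lambda_2$.

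\vskip0.1in
{\bf Discussion -} The suggestion of \cite{DF}, that a bigger universe favors a smaller $\Lambda$, holds for flat and open models in the strong form (\ref{order}). It needs no barrier, no discrete spectrum and no special initial state. It holds at all sizes for $-\varepsilon<p\le0$, and above an explicit threshold for $-\varepsilon<p<\varepsilon$. We have not tried to optimize the constant $C$. With a curvature barrier the drift is reversed from the top of the barrier onwards. We make no claim about the region inside the barrier, $a<a_m$.

The drift is an effect of conditioning. The quantity $\Lambda$ is conserved, and there are no transitions between its values. A component with a small $\Lambda$ spends more time near a given size, and this advantage grows as matter is diluted. The effect does not by itself explain the observed value of $\Lambda$. For example, if $\mu$ is uniform on $(0,\lambda_{\max})$, then in the range of (\ref{order}) the mean of $\lambda$ stays between $\lambda_{\max}/3$ and $\lambda_{\max}/2$.

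Our results concern the expanding wave. A solution obeying a reflecting condition at $a=0$ is proportional to $\im(e^{i\vartheta}f_\lambda)$ for some phase $\vartheta$. The function $A_\lambda$ is the envelope of its square, and the theorems do not describe its interference with the contracting wave.

Finally, the results apply to scattering theory, where the shift factor is $S=q\re m$ and $\lambda$ is the energy. With dust alone, Theorem 1(a) shows that the $s$-wave shift factor of the attractive Coulomb field strictly decreases with positive energy at every radius. This proves the behavior seen in the example of \cite{BHP}, and extends it to all positive combinations of the attractive potentials $-q^{-\alpha}$ with $0<\alpha\le1$. Theorem 3(a) shows that it does not extend to $\alpha=4/3$.

\end{document}
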